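# Coupled forward–backward stochastic differential equations with Borel terminal conditions: sharp solvability and $L_2$-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniformly elliptic Markovian forward–backward stochastic differential equations (FBSDEs) whose volatility depends on the backward component. If this dependence is Lipschitz, a strong solution exists for every bounded Borel terminal function, in all dimensions and on any horizon. The drift and the driver may be merely measurable in time and space and singular at the horizon, and a scalar driver may be quadratic. The Lipschitz condition is sharp: for every weaker modulus of continuity we construct a system with no solution on any probability space. The main tool is a reverse Hölder inequality for the law of the forward process, whose constants depend on the terminal function only through its supremum norm. It also gives the optimal $L_2$-regularity $O(N^{-1})$ on graded time-grids when the terminal function has any positive amount of fractional smoothness. For smooth coefficients, uniqueness holds for generic terminal functions but can fail for digital options.

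**Keywords:** Forward–backward stochastic differential equation, irregular terminal condition, BMO martingale, density estimate, $L_2$-regularity.

**MSC 2020:** 60H10, 60H30, 35K59, 65C30.

## 1 Introduction

▶ **Framework.** Let $W$ be a $d$-dimensional Brownian motion. We look for a process $(X,Y,Z)$ with values in $\mathbb R^d\times\mathbb R^m\times\mathbb R^{m\times d}$ such that

$$
\begin{aligned}
X_t&=x_0+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s)\,dW_s,\\
Y_t&=\Phi(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s .
\end{aligned}\tag{1.1}
$$

The matrix $a:=\sigma\sigma^\top$ is uniformly elliptic, and $\Phi$ is only bounded and Borel. Formally $Y_t=u(t,X_t)$ and $Z_t=(Du\,\sigma)(t,X_t)$, where $u(T,\cdot)=\Phi$ and

$$
\partial_tu+\tfrac12a(t,x,u):D^2u+Du\,b(t,x,u,Du\,\sigma)+f(t,x,u,Du\,\sigma)=0. \tag{1.2}
$$

Irregular terminal conditions are well understood when the forward equation does not involve $(Y,Z)$. The discretization error is then governed by the $L_2$-regularity of $Z$ introduced in [Zha04]. Gobet and Makhlouf [GM10] showed that graded time-grids restore the order $N^{-1}$ for fractionally smooth $\Phi$. Turkedjiev [Tur15], whose paper is our starting point, extended the analysis to drivers that are singular at $T$, and so to quadratic drivers with Hölder continuous $\Phi$. He names quadratic equations with discontinuous terminal conditions as a further goal. Both papers use estimates for the transition law of a diffusion given in advance.

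In (1.1) the law of $X$ is one of the unknowns, and for discontinuous $\Phi$ even existence has, to our knowledge, been open. The available theorems fall into two groups.

- *The volatility may depend on $Y$, and $\Phi$ is continuous.* It is smooth in [MPY94], Lipschitz in [Del02], Hölder in [DG06] and uniformly continuous in [MZZ08]. The last two papers construct weak solutions. Quadratic systems are treated in [Jac22].
- *The function $\Phi$ may be discontinuous, and $\sigma$ does not depend on $Y$.* See [CDET13], [LMT20] and [NX21]. A Girsanov transformation then decouples the system. As remarked in [NX21], it does not remove a coupling through $\sigma$.

The difficulty in joining the two groups is the following. If $\Phi$ is discontinuous, the volatility $\sigma(t,x,u(t,x))$ has no modulus of continuity that is uniform as $t\uparrow T$. Ellipticity alone does not prevent the law of $X_T$ from being singular [FK81]. So after mollifying $\Phi$ and passing to the limit, one cannot identify $Y_T$ with $\Phi(X_T)$. In degenerate models this identity can indeed fail [CD13].

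▶ **Summary of results.** The main result is Theorem 4.2: *if $\sigma$ is Lipschitz in $(x,y)$, then (1.1) has a strong solution for every bounded Borel $\Phi$.* There is no smallness or monotonicity condition, and no regularity in time is needed. The growth conditions on $f$ include the local conditions of [Tur15] and, for $m=1$, quadratic growth in $z$.

Theorem 6.2 is the converse. For any concave modulus $\omega$ with $\omega(r)/r$ unbounded, there are a volatility with modulus $\omega$ in $y$ and a bounded Borel $\Phi$ for which (1.1), with $b=f=0$, has no weak solution. Hence, for $d\ge2$ and $m\ge3$,

> a modulus of continuity of $\sigma$ in $y$ guarantees solvability for all bounded Borel terminal functions if and only if it is Lipschitz.

Existence rests on Theorem 3.2. There are constants $C$ and $q$, and a Gaussian measure $\gamma$, such that every solution satisfies

$$
\mathbb E[F(X_T)\,|\,\mathcal F_t]\le C\Big(\int F(X_t+\sqrt{T-t}\,w)^q\,\gamma(dw)\Big)^{1/q}\qquad\text{for all Borel }F\ge0. \tag{1.3}
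$$

The constants depend on $\Phi$ only through $\|\Phi\|_\infty$. This inequality replaces the Gaussian bounds of the decoupled theory.

In Theorem 5.2 we return to discretization. Suppose that $\Phi$ has some fractional smoothness, as digital payoffs do, and that $\sigma$ is $\frac12$-Hölder in time. Then, on sufficiently graded grids with $N$ steps,

$$
\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\mathbb E|Z_t-Z_{t_i}|^2\,dt\le CN^{-1}.
$$

This order cannot be improved even when $X=W$ and $f=0$ [Gei02]. The estimate covers coupled quadratic equations with discontinuous $\Phi$, and it needs no regularity of $b$ or $f$ in $(t,x)$.

Finally, for smooth coefficients, the solution is unique for a dense $G_\delta$ set of terminal functions (Theorem 4.3). It need not be unique for a vector of three digital options (Proposition 6.1).

▶ **Method and related work.** Since $Y$ is bounded, $\int Z\,dW$ is a BMO martingale. The oscillations of $\sigma(s,X,Y)$ caused by $(X,Y)$ over dyadic intervals accumulating at $T$ are therefore square summable, although they need not decay at any given rate. We freeze $(X,Y)$ on each of these intervals and multiply the resulting Gaussian likelihood ratios. In the logarithm of the product, all terms of first order in the oscillations combine into one martingale. Square summability is then enough for (1.3).

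Freezing the volatility on a single final interval is the method of [FP10] and [BC12], and it requires a quantitative modulus of continuity. The principle that a Carleson condition on the coefficients gives a reverse Hölder inequality comes from the theory of elliptic measure [FKP91, KP01]. Here the equation itself supplies the Carleson condition. The interior Hölder estimate in Section 4 follows Delarue [Del03], and the counterexample in Section 6.2 is modelled on Riesz products.

On the analytic side, Koch and Lamm [KL13] solve quasilinear systems for data with small local oscillation. Auscher and Bechtel [AB26] obtain existence for all bounded data for scalar equations in divergence form, where Gaussian bounds hold for measurable coefficients. Theorem 4.2 gives existence for all bounded data for the non-divergence system (1.2).

▶ **Remarks on extensions.** We do not prove convergence of an implementable scheme for the coupled system. By Proposition 6.1, such a result would have to say which solution is selected. The admissible grading in Theorem 5.2 depends on the exponent $q$ in (1.3), which we do not optimize. Our counterexamples have $d=2$ and $m=3$, and we make no sharpness claim in lower dimensions.

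### 1.1 Notation and conventions

▶ **Solutions.** A *solution* of (1.1) is defined on any filtered probability space that satisfies the usual conditions and carries a Brownian motion $W$. We require $X$ and $Y$ to be continuous and adapted, $Y$ to be bounded, and $Z$ to be progressive with $\int_0^T|Z|^2dt<\infty$ a.s. A solution is *strong* if it is adapted to the augmented filtration of $W$. A *trajectory* on $[t_0,T]$ is a triple with the same properties that satisfies $dX=b\,dt+\sigma\,dW$ and $dY=-f\,dt+Z\,dW$, with no initial or terminal condition.

▶ **Expectations.** We write $\mathbb E_t$ for $\mathbb E[\,\cdot\,|\mathcal F_t]$. For a progressive process $V\ge0$ we set $\|V\|_*:=\sup_t\|\mathbb E_t\int_t^TV_s\,ds\|_\infty$.

▶ **Functions.** Matrices carry the Hilbert–Schmidt norm. We put
$$Q_r(t,x):=[t,t+r^2]\times\bar B_r(x),\qquad \varpi(x):=(1+|x|)^{-d-1}.$$
The measure $\gamma$ is the Gaussian law $N(0,KI_d)$, with $K$ as in Section 1.2.

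▶ **Time-grids.** For $\beta\in(0,1]$, let $t_i:=T-T(1-i/N)^{1/\beta}$ and $\Delta_i:=t_{i+1}-t_i$.

▶ **Constants.** Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $d,m,K,T,\theta$. Their values may vary between occurrences.

### 1.2 Assumptions

Fix $K\ge1$ and $\theta\in(0,1]$, and put $\ell(t):=(T-t)^{(\theta-1)/2}$. Note that $\ell$ is bounded below and that $\int_s^t\ell^2\le(t-s)^\theta/\theta$. The following three conditions are in force in Sections 2 to 5.

**(A$_\sigma$)** The function $\sigma$ is Borel with values in $\mathbb R^{d\times d}$. It is $K$-Lipschitz in $(x,y)$, and $K^{-1}I_d\le a\le KI_d$.

**(A$_{b,f}$)** The functions $b$ and $f$ are Borel, and continuous in $(y,z)$. The drift satisfies $|b|\le K(1+|y|)(\ell(t)+|z|)$. The driver satisfies one of the following:

- (L) $\ |f|\le K\big(\ell(t)^2(1+|y|)+\ell(t)|z|\big)$;
- (Q) $\ m=1$ and $|f|\le K\big(\ell(t)^2(1+|y|)+|z|^2\big)$.

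**(A$_\Phi$)** The function $\Phi$ is Borel and $|\Phi|\le K$.

The next condition is used only in Section 5.

**(A$_{\rm reg}$)** The function $\sigma$ is $\frac12$-Hölder in $t$ with constant $K$. For some $\nu\in(0,1]$,
$$\int|\Phi(x+h)-\Phi(x)|\,\varpi(x)\,dx\le K|h|^\nu\qquad\text{for all }h\in\mathbb R^d .$$

The last bound holds, for a suitable $K$, for bounded Hölder functions, for indicators of convex sets, and for sums and products of these.

We call a function *regular* if it is smooth and bounded, with bounded derivatives of all orders.

## 2 Key preliminary results

### 2.1 Results from the literature

**(R1) Energy inequalities** [DM82, Chapter VI]. We have $\mathbb E_t(\int_t^TV)^n\le n!\,\|V\|_*^n$. In discrete time, let $v_k\in[0,1]$ be adapted to $(\mathcal G_k)$, with $\mathbb E[\sum_{j>k}v_j|\mathcal G_k]\le\Lambda$ for all $k\ge0$. Then $\mathbb E[\exp(c\sum_{k\ge1}v_k)|\mathcal G_0]\le2$ for $c=1/(2\Lambda+2)$.

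**(R2) BMO changes of measure** [Kaz94, Chapters 2–3]. If $\||\lambda|^2\|_*\le\Lambda$, the stochastic exponential of $\int\lambda\cdot dW$ is the density of an equivalent probability $\mathbb P'$. There are $C$ and $p$, depending only on $\Lambda$, such that for all $\xi\ge0$
$$\mathbb E'_t\xi\le C(\mathbb E_t\xi^p)^{1/p},\qquad \mathbb E_t\xi\le C(\mathbb E'_t\xi^p)^{1/p}.$$
By (R1), the norms $\|\cdot\|_*$ under $\mathbb P$ and $\mathbb P'$ are then comparable.

**(R3) Four step scheme** [MPY94], [MY99, Chapter 4]. If $b,\sigma,f,\Phi$ are regular, (1.2) has a classical solution with $u(T,\cdot)=\Phi$ and with $u,\partial_tu,Du,D^2u$ bounded. From every starting point $(t,x)$ there is a solution of (1.1) on $[t,T]$ with $Y=u(\cdot,X)$.

**(R4) Hitting estimate** [KS79]. Consider a driftless diffusion whose diffusion matrix lies between $K^{-1}I_d$ and $KI_d$, started from a point of $Q_{r/2}(t,x)$. Let $\Gamma\subset Q_r(t,x)$ be closed with $|\Gamma|\ge\frac12|Q_r|$. With probability at least $c(d,K)>0$, its time–space path meets $\Gamma$ before leaving $Q_r(t,x)$.

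**(R5) Interior $L_p$ estimate** ([Kry07] and the usual localization). Let $\tilde a$ be uniformly elliptic, bounded, measurable in $t$ and uniformly continuous in $x$. For $1<p<\infty$, $0<\rho<\rho'\le1$ and cylinders with a common vertex,
$$\big\||\partial_tv|+|D^2v|\big\|_{L_p(Q_\rho)}\le C\big\|\partial_tv+\tfrac12\tilde a:D^2v\big\|_{L_p(Q_{\rho'})}+\frac{C}{(\rho'-\rho)^2}\|v\|_{L_p(Q_{\rho'})}.$$
Here $C$ depends only on $d$, $p$, the ellipticity bounds and the modulus of continuity.

**(R6) Strong solutions** [Ver80, Zha11]. An SDE with bounded Borel drift, and with a bounded uniformly elliptic volatility that is Lipschitz in $x$, has a pathwise unique strong solution. For an Itô process with bounded drift and bounded uniformly elliptic volatility, Itô's formula holds for functions in $W^{1,2}_{p,\rm loc}$ with $p>d+2$ [Kry80, Section 2.10].

### 2.2 A priori estimates

**Lemma 2.1.** *Let $(X,Y,Z)$ be a trajectory with $|Y_T|\le M$. With constants that may also depend on $M$,*
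$$|Y|\le C,\qquad \||Z|^2\|_*\le C.$$
*Moreover, there are probabilities $\mathbb P^0$ and $\mathbb Q$ as in (R2), with $\Lambda\le C$, such that $X$ has no drift under $\mathbb P^0$ and*
$$|Y_t-\mathbb E^{\mathbb Q}_tY_\tau|\le Cr^\theta\qquad\text{for every stopping time }\tau\text{ with }t\le\tau\le t+r^2\le T. \tag{2.1}$$

**Proof.** In case (L) we have $2|Y||f|\le C_0\ell^2(1+|Y|^2)+\frac12|Z|^2$. Put $w(t):=\exp(C_0\int_0^t\ell^2)$. Itô's formula and localization give
$$w(t)(1+|Y_t|^2)+\tfrac12\mathbb E_t\int_t^T|Z_s|^2ds\le w(T)(1+M^2).$$
In this case set $\mathbb Q:=\mathbb P$ and $g:=f$.

In case (Q), the drift of $e^{4KY}$ is at least $4K^2e^{4KY}(|Z|^2-\ell^2(1+|Y|))$. Hence $\||Z|^2\|_*$ is bounded in terms of $\|Y\|_\infty$. Write $f=Z\lambda+g$ with $|\lambda|\le K|Z|$ and $|g|\le K\ell^2(1+|Y|)$, and let $\mathbb Q$ be the measure associated with $\lambda$. Then $Y_t=\mathbb E^{\mathbb Q}_t[Y_T+\int_t^Tg]$. Gronwall's lemma gives $|Y|\le C$, and therefore $\||Z|^2\|_*\le C$.

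In both cases $Y+\int g$ is a $\mathbb Q$-martingale and $|g|\le C(\ell^2+\ell|Z|)$. The Cauchy–Schwarz inequality and (R2) give (2.1). Finally $|\sigma^{-1}b|^2\le C(\ell^2+|Z|^2)$, so we may take for $\mathbb P^0$ the measure associated with $-\sigma^{-1}b$. ∎

## 3 A reverse Hölder inequality for the forward process

We begin with a statement about general Itô processes. Fix $t<t'$, and put $\tau_k:=2^{-k}(t'-t)$ and $s_k:=t'-\tau_k$ for $k\ge0$.

**Proposition 3.1.** *Let $\sigma(s,\vartheta)$ be Borel and $K$-Lipschitz in $\vartheta$, with $K^{-1}I_d\le a=\sigma\sigma^\top\le KI_d$. Let $\Theta$ be a continuous adapted process, and let $dX_s=\sigma(s,\Theta_s)\,dW_s$ on $[t,t']$. Set*
$$o_k:=1\wedge\sup_{s_{k-1}\le s\le s_k}|\Theta_s-\Theta_{s_{k-1}}|\qquad(k\ge1),$$
*and suppose that $\mathbb E_{s_k}\sum_{j>k}o_j^2\le\Lambda$ for all $k\ge0$. Then there are $C$ and $q>1$, depending only on $d,K,\Lambda$, such that for all Borel $F\ge0$*
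$$\mathbb E_tF(X_{t'})\le C\Big(\int F(X_t+\sqrt{t'-t}\,w)^q\,\gamma(dw)\Big)^{1/q}. \tag{3.1}$$

**Proof.** Constants in this proof depend only on $d,K,\Lambda$. Stopping $\Theta$ at $s_n$ preserves the hypothesis, and the corresponding values of $X_{t'}$ converge in $L_2$ as $n\to\infty$. The inequality passes to this limit for bounded continuous $F$. It then extends to Borel $F$ by bounded pointwise limits and monotone convergence. So we may assume that $\Theta$ is constant on $[s_n,t']$, provided that the constants do not depend on $n$.

**Step 1. An exact identity.** Let $G(\cdot,\Gamma)$ be the density of $N(0,\Gamma)$. Define
$$\Gamma_k:=\int_{s_k}^{t'}a(s,\Theta_{s_k})\,ds,\qquad \hat\Gamma_k:=\int_{s_k}^{t'}a(s,\Theta_{s_{k-1}})\,ds,\qquad \hat X_k:=X_{s_{k-1}}+\int_{s_{k-1}}^{s_k}\sigma(s,\Theta_{s_{k-1}})\,dW_s,$$
and
$$G_k(y):=G(y-X_{s_k},\Gamma_k),\qquad \hat G_k(y):=G(y-\hat X_k,\hat\Gamma_k),\qquad R(y):=\prod_{k=1}^n\frac{G_k(y)}{\hat G_k(y)}.$$
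Given $\mathcal F_{s_{k-1}}$, the variable $\hat X_k$ is Gaussian with mean $X_{s_{k-1}}$ and covariance $\Gamma_{k-1}-\hat\Gamma_k$. Hence $\mathbb E_{s_{k-1}}\hat G_k(y)=G_{k-1}(y)$. Since
$$\frac{G_n(y)}{R(y)}=G_0(y)\prod_{k=1}^n\frac{\hat G_k(y)}{G_{k-1}(y)},$$
it follows that $\mathbb E_t[G_n(y)/R(y)]=G_0(y)$. Now $G_n$ is the conditional density of $X_{t'}$ given $\mathcal F_{s_n}$, and $R(\cdot)$ is $\mathcal F_{s_n}$-measurable. Writing $R:=R(X_{t'})$, we obtain for every Borel $F\ge0$
$$\mathbb E_t\big[F(X_{t'})/R\big]=\int F(y)G_0(y)\,dy\le K^d\int F(X_t+\sqrt{t'-t}\,w)\,\gamma(dw). \tag{3.2}$$

We shall prove that $\mathbb E_tR^\kappa\le C$ for some $\kappa>0$. This suffices. Indeed, for $q:=1+1/\kappa$, Hölder's inequality gives
$$\mathbb E_tF(X_{t'})\le\big(\mathbb E_t[F(X_{t'})^q/R]\big)^{1/q}(\mathbb E_tR^\kappa)^{1-1/q},$$
and (3.2) applies to $F^q$.

**Step 2. Expansion of $\log R$.** For $1\le k\le n$ put
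$$A_k:=\frac{\Gamma_k}{\tau_k},\quad \hat A_k:=\frac{\hat\Gamma_k}{\tau_k},\quad D_k:=\hat A_k^{-1}-A_k^{-1},\quad e_k:=\frac{X_{s_k}-\hat X_k}{\sqrt{\tau_k}},\quad \zeta_k:=\frac{X_{t'}-X_{s_k}}{\sqrt{\tau_k}}.$$
All of these except $\zeta_k$ are $\mathcal F_{s_k}$-measurable, and $|D_k|\le Co_k$. We have
$$\log\frac{G_k}{\hat G_k}(X_{t'})=\tfrac12\zeta_k^\top D_k\zeta_k+e_k^\top\hat A_k^{-1}\zeta_k+\tfrac12e_k^\top\hat A_k^{-1}e_k-\tfrac12\log\det(I_d+D_kA_k).$$
The eigenvalues of $I_d+D_kA_k=\hat A_k^{-1}A_k$ lie in $[K^{-2},K^2]$. Therefore
$$\log\det(I_d+D_kA_k)=\operatorname{tr}(D_kA_k)+O(o_k^2).$$
By Itô's formula,
$$\zeta_k^\top D_k\zeta_k-\operatorname{tr}(D_kA_k)=\frac2{\tau_k}\int_{s_k}^{t'}D_k(X_s-X_{s_k})\cdot dX_s+\frac1{\tau_k}\int_{s_k}^{t'}\operatorname{tr}\big[D_k\big(a(s,\Theta_s)-a(s,\Theta_{s_k})\big)\big]ds.$$
For $i>k$ and $s\in[s_{i-1},s_i]$ we have $|a(s,\Theta_s)-a(s,\Theta_{s_k})|\le C(o_{k+1}+\dots+o_i)$. So the last term is at most $Co_k\sum_{j>k}2^{k-j}o_j$, and its sum over $k$ is at most $C\sum_ko_k^2$. Altogether,
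$$\log R\le M_{t'}+C\sum_k(o_k^2+|e_k|^2), \tag{3.3}$$
where $M:=\int H\cdot dX$ and
$$H_s:=\sum_{1\le k\le n,\ s_k\le s}H^k_s,\qquad H^k_s:=\tau_k^{-1}D_k(X_s-X_{s_k})+\tau_k^{-1/2}\hat A_k^{-1}e_k.$$
The process $H$ is adapted, so $M$ is a local martingale.

**Step 3. The bracket of $M$.** Let $\eta_j:=\tau_j^{-1/2}\sup_{s_j\le s\le s_{j+1}}|X_s-X_{s_j}|$. For $s\ge s_k$ we have $\tau_k^{-1/2}|X_s-X_{s_k}|\le\sum_{j\ge k}2^{(k-j)/2}\eta_j$. The Cauchy–Schwarz inequality gives
$$|H^k_s|^2\le C\tau_k^{-1}h_k,\qquad h_k:=|e_k|^2+o_k^2\sum_{j\ge k}2^{(k-j)/2}\eta_j^2 .$$
A second application shows that $|H_s|^2\le C\sum_{k\le i}2^{(i-k)/2}\tau_k^{-1}h_k$ on $[s_i,s_{i+1})$. This interval has length $2^{k-i-1}\tau_k$. Summing over $i$ gives $\langle M\rangle_{t'}\le C\sum_kh_k$.

Put $\bar o_j^{\,2}:=\sum_{k\le j}2^{(k-j)/2}o_k^2$ and
$$V_1:=\sum_ko_k^2,\qquad V_2:=\sum_j\bar o_j^{\,2}\eta_j^2,\qquad V_3:=\sum_k|e_k|^2,\qquad V:=V_1+V_2+V_3.$$
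We have shown that
$$\log R\le M_{t'}+CV,\qquad \langle M\rangle_{t'}\le CV. \tag{3.4}$$

**Step 4. Exponential moments.** By (R1), $\mathbb E_te^{cV_1}\le2$.

The variable $\bar o_j$ is $\mathcal F_{s_j}$-measurable, with $\bar o_j^{\,2}\le4$ and $\sum_j\bar o_j^{\,2}\le4V_1$. Since $\sigma$ is bounded, $\mathbb E_{s_j}e^{4c\eta_j^2}\le2$ for small $c$. Jensen's inequality gives $\mathbb E_{s_j}\exp(c\,\bar o_j^{\,2}\eta_j^2)\le\exp(\bar o_j^{\,2})$. By successive conditioning and Fatou's lemma,
$$\mathbb E_te^{cV_2-4V_1}\le1.$$

Next, $e_k$ is the increment over $[s_{k-1},s_k]$ of a continuous martingale whose bracket increases by at most $C_0o_k^2$. So $\mathbb E_{s_{k-1}}\exp(z\cdot e_k-\frac12C_0o_k^2|z|^2)\le1$ for every $z\in\mathbb R^d$. Integrating in $z$ against $N(0,I_d)$ yields
$$\mathbb E_{s_{k-1}}\Big[(1+C_0o_k^2)^{-d/2}\exp\frac{|e_k|^2}{2(1+C_0o_k^2)}\Big]\le1 .$$
As $o_k\le1$, this implies $\mathbb E_{s_{k-1}}\exp(c|e_k|^2-Co_k^2)\le1$. Hence
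$$\mathbb E_te^{cV_3-CV_1}\le1.$$

These three bounds and Hölder's inequality give $\mathbb E_te^{cV}\le C$, with a smaller $c$. By (3.4), for small $\kappa$,
$$\mathbb E_tR^\kappa\le\big(\mathbb E_te^{2\kappa M_{t'}-2\kappa^2\langle M\rangle_{t'}}\big)^{1/2}\big(\mathbb E_te^{C(\kappa+\kappa^2)V}\big)^{1/2}\le C.\qquad∎$$

**Theorem 3.2.** *Let $(X,Y,Z)$ be a trajectory on $[t_0,T]$ with $|Y_T|\le M$. There are $C$ and $q>1$, depending only on $d,m,K,T,\theta,M$, such that (3.1) holds for all $t_0\le t<t'\le T$ and all Borel $F\ge0$. It also holds with $\mathbb E_t^{\mathbb Q}$ in place of $\mathbb E_t$. In particular, $X_{t'}$ has a density for every $t'\in(t_0,T]$.*

**Proof.** Work under $\mathbb P^0$, with its Brownian motion $W^0$, and take $\Theta:=(X,Y)$. Then $d\Theta=\mu\,ds+\Sigma\,dW^0$, where $|\mu|+|\Sigma|^2\le C(\ell^2+|Z|^2)$. Since $(1\wedge x)^2\le x$,
$$o_k^2\le2\int_{s_{k-1}}^{s_k}|\mu|\,ds+2\sup_{s_{k-1}\le s\le s_k}\Big|\int_{s_{k-1}}^s\Sigma\,dW^0\Big|^2 .$$
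Doob's inequality, Lemma 2.1 and (R2) show that the hypothesis of Proposition 3.1 holds under $\mathbb P^0$ with $\Lambda\le C$. By (R2), the conclusion transfers to $\mathbb P$ and then to $\mathbb Q$, with larger $C$ and $q$. ∎

## 4 Existence for Borel terminal conditions

We first derive estimates for regular data that do not depend on their smoothness.

**Lemma 4.1.** *Let $b,\sigma,f,\Phi$ be regular, and let $u$ be given by (R3). Then $|u|\le C$. For all $t<T$, $x\in\mathbb R^d$ and $y\in\mathbb R^m$,*
$$|u(t,x)-y|\le C\Big(\int|\Phi(x+\sqrt{T-t}\,w)-y|^q\,\gamma(dw)\Big)^{1/q}+C(T-t)^{\theta/2}. \tag{4.1}$$
*Moreover, for $r:=\frac12\sqrt{T-t}$ and $p>d+2$,*
$$r\sup_{Q_{r/2}(t,x)}|Du|+r^2\Big(\frac1{|Q_{r/2}|}\int_{Q_{r/2}(t,x)}(|\partial_tu|+|D^2u|)^p\Big)^{1/p}\le C_p\Big(\operatorname*{osc}_{Q_r(t,x)}u+r^\theta\Big). \tag{4.2}$$

**Proof.** Apply Lemma 2.1 to the solution started from $(t,x)$. This gives $|u|\le C$ and
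$$|u(t,x)-y|\le\mathbb E^{\mathbb Q}|\Phi(X_T)-y|+C(T-t)^{\theta/2}.$$
Then (4.1) follows from Theorem 3.2. We prove (4.2) in two steps.

**Step 1. Hölder continuity.** Fix a component $u^i$ and a cylinder $Q_\rho=Q_\rho(t_1,x_1)$ with $t_1+\rho^2\le T$. Let $M^+$ and $M^-$ be the maximum and minimum of $u^i$ on $Q_\rho$. Suppose that $\Gamma:=Q_\rho\cap\{u^i\le(M^++M^-)/2\}$ has at least half the measure of $Q_\rho$. The opposite case is symmetric.

Start the solution from a point of $Q_{\rho/2}$, and stop it when it meets $\Gamma$ or is about to leave $Q_\rho$. By (R4) it stops in $\Gamma$ with $\mathbb P^0$-probability at least $c$. By (R2) the same holds under $\mathbb Q$, with a smaller $c$. So (2.1) gives $u^i\le M^+-\frac c2(M^+-M^-)+C\rho^\theta$ on $Q_{\rho/2}$. Hence
$$\operatorname*{osc}_{Q_{\rho/2}}u^i\le(1-\tfrac c2)\operatorname*{osc}_{Q_\rho}u^i+C\rho^\theta .$$
By iteration there is $\kappa>0$, with the same dependence as $C$, such that
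$$\operatorname*{osc}_{Q_\rho(t_1,x_1)}u\le C\big(\rho/\sqrt{T-t_1}\big)^\kappa. \tag{4.3}$$

**Step 2. Second derivatives.** On $Q_1(0,0)$ define $v(s,w):=u(t+r^2s,x+rw)-u(t,x)$, and let $S:=\sup|v|\le C$. By (1.2) and (A$_{b,f}$),
$$\big|\partial_sv+\tfrac12\tilde a:D^2v\big|\le C(|Dv|^2+r^{2\theta}),$$
where $\tilde a$ is the rescaled matrix $a(\cdot,\cdot,u)$. By (4.3), $\tilde a$ is uniformly Hölder continuous in $w$.

Fix a vertex in $Q_{1/2}(0,0)$ and a radius $\rho_0\le\frac12$. For cylinders with that vertex, put $\mathcal N(\rho):=\||\partial_sv|+|D^2v|\|_{L_p(Q_\rho)}$. On a ball $B$ of radius $\rho$, the Gagliardo–Nirenberg inequality reads
$$\||Dv|^2\|_{L_p(B)}\le C_p\,(\operatorname{osc}_Bv)\,\|D^2v\|_{L_p(B)}+C_p\,\rho^{d/p-2}(\operatorname{osc}_Bv)^2 .$$
Apply it at each time, and use (4.3) and (R5). For $\rho_0/2\le\rho<\rho'\le\rho_0$ we get
$$\mathcal N(\rho)\le C_p\,\rho_0^\kappa\,\mathcal N(\rho')+C_p(\rho'-\rho)^{-2}(S+r^\theta).$$
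Choose $\rho_0$ so that $C_p\rho_0^\kappa\le\frac18$, and iterate along the radii $(1-2^{-j})\rho_0$. Since $\mathcal N(\rho_0)$ is finite, this gives $\mathcal N(\rho_0/2)\le C_p(S+r^\theta)$. A finite covering yields the same bound on $Q_{1/2}(0,0)$. The parabolic Sobolev embedding then bounds $Dv$, and (4.2) follows by scaling back. ∎

**Theorem 4.2.** *Assume (A$_\sigma$), (A$_{b,f}$) and (A$_\Phi$). There is a bounded function $u$ on $[0,T)\times\mathbb R^d$ with the following properties.*

1. *It belongs to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$, solves (1.2) almost everywhere, and satisfies (4.1) and (4.2).*
2. *At every Lebesgue point $x$ of $\Phi$, and for every $L>0$, we have $u(t,x')\to\Phi(x)$ as $t\uparrow T$, uniformly over $|x'-x|\le L\sqrt{T-t}$.*
3. *For every $x_0$, the system (1.1) has a strong solution with $Y_t=u(t,X_t)$ and $Z_t=Du(t,X_t)\,\sigma(t,X_t,Y_t)$ for $t<T$.*

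**Proof. Step 1. Regularization.** Put $\bar b(t,x,y,\xi):=b(t,x,y,\xi\sigma(t,x,y))$, and define $\bar f$ in the same way. Multiply both by the indicator of $\{0\le t\le T-2/n,\ |y|+|\xi|\le n\}$. Extend $a$ by $I_d$ outside $[0,T]$. Convolve these three functions, and $\Phi$, in all their variables with a mollifier of radius $1/n$. Call the results $\bar b_n,\bar f_n,a_n,\Phi_n$, and set
$$\sigma_n:=a_n^{1/2},\qquad (b_n,f_n)(t,x,y,z):=(\bar b_n,\bar f_n)(t,x,y,z\sigma_n^{-1}).$$
These data are regular. If $s\le T-2/n$ and $|t-s|\le1/n$, then $\ell(s)\le2\ell(t)$. So, after enlarging $K$ once, the data satisfy our three assumptions for all $n$.

Also $\Phi_n\to\Phi$ almost everywhere. By continuity of the coefficients in $(y,\xi)$, for all finite $L$ and $p$,
$$\sup_{|y|+|\xi|\le L}\big(|a_n-a|+|\bar b_n-\bar b|+|\bar f_n-\bar f|\big)\to0\quad\text{in }L_{p,\rm loc}([0,T)\times\mathbb R^d). \tag{4.4}$$

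**Step 2. The limit function.** Let $u_n$ be the classical solutions. By Lemma 4.1, a subsequence converges to some $u$ weakly in every $W^{1,2}_{p,\rm loc}$. By compact embedding, $(u_n,Du_n)\to(u,Du)$ locally uniformly. Together with (4.4), this shows that $u$ solves (1.2) almost everywhere. The bounds (4.1) and (4.2) pass to the limit. In particular,
$$|Du(t,x)|\le C(T-t)^{-1/2}. \tag{4.5}$$
Property 2 follows from (4.1) at the point $(t,x')$ with $y=\Phi(x)$, since $\Phi$ is bounded.

**Step 3. A trajectory.** By (4.5) and (R6), the equation
$$dX_t=\bar b\big(t,X_t,u(t,X_t),Du(t,X_t)\big)\,dt+\sigma\big(t,X_t,u(t,X_t)\big)\,dW_t,\qquad X_0=x_0, \tag{4.6}$$
has a unique strong solution on $[0,T']$ for each $T'<T$. Define $Y$ and $Z$ as in the statement. Itô's formula gives $dY=-f\,dt+Z\,dW$ on $[0,T)$.

Since $|Y|\le C$, the Itô computations of Lemma 2.1 on $[0,T']$ bound $\mathbb E\int_0^{T'}|Z|^2dt$ uniformly in $T'$. Hence $\mathbb E\int_0^T(|Z|^2+|b|^2+|f|)\,dt<\infty$. So $X$ and $Y$ extend continuously to $T$, and we have a trajectory on $[0,T]$.

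**Step 4. The terminal condition.** By Theorem 3.2, $X_T$ has a density. It is therefore almost surely a Lebesgue point of $\Phi$. Moreover $\mathbb E|X_T-X_t|^2\le C(T-t)$, so
$$\mathbb P\big(|X_t-X_T|>L\sqrt{T-t}\big)\le CL^{-2}.$$
By property 2, $Y_t=u(t,X_t)$ converges to $\Phi(X_T)$ in probability. Thus $Y_T=\Phi(X_T)$. ∎

By Theorem 3.2, changing $\Phi$ on a Lebesgue null set does not change the set of solutions. Let $\mathcal B$ be the set of equivalence classes of Borel functions with $|\Phi|\le K$. It is complete for the distance $\|\Phi-\Psi\|_\varpi:=\int|\Phi-\Psi|\varpi\,dx$.

**Theorem 4.3.** *Let $b,\sigma,f$ be regular. For every $\Phi$ in a dense $G_\delta$ subset of $\mathcal B$, and for every $x_0$, the solution of (1.1) is pathwise unique.*

**Proof.** Let $\Psi\in\mathcal B$ be regular, with classical solution $u^\Psi$. Let $(X,Y,Z)$ be any solution with terminal function $\Phi\in\mathcal B$. Put
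$$\delta Y:=Y-u^\Psi(\cdot,X),\qquad \delta Z:=Z-Du^\Psi(\cdot,X)\,\sigma(\cdot,X,Y).$$
The derivatives $Du^\Psi$ and $D^2u^\Psi$ are bounded. So Itô's formula and (1.2) give $d\,\delta Y=h\,dt+\delta Z\,dW$, where $|h|$ is at most a constant depending on $\Psi$ and the coefficients times $|\delta Y|+|\delta Z|$. The usual Gronwall argument and Theorem 3.2 yield
$$\sup_t\mathbb E|\delta Y_t|^2\le C_\Psi\,\mathbb E|(\Phi-\Psi)(X_T)|^2\le C(x_0)\,C_\Psi\|\Phi-\Psi\|_\varpi^{1/q}. \tag{4.7}$$
Here $C_\Psi\ge1$ does not depend on $\Phi$, on $x_0$ or on the solution.

The sets $\mathcal O_j:=\bigcup_\Psi\{\Phi:\ C_\Psi\|\Phi-\Psi\|_\varpi^{1/q}<1/j\}$ are open and dense. By Baire's theorem their intersection is a dense $G_\delta$. For $\Phi$ in this intersection, choose corresponding functions $\Psi_j$. Along a subsequence, $\Psi_j\to\Phi$ almost everywhere, and $u^{\Psi_j}$ converges to a function $u$ as in Step 2 of the previous proof.

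By (4.7), every solution satisfies $Y_t=u(t,X_t)$ for $t<T$. Itô's formula under $\mathbb P^0$ then gives $Z=Du\,\sigma$. Thus $X$ solves (4.6), for which pathwise uniqueness holds. ∎

## 5 $L_2$-regularity on graded time-grids

In this section (A$_{\rm reg}$) is in force, and $u$ and $(X,Y,Z)$ are given by Theorem 4.2. Constants may also depend on $\nu$, $\beta$ and $x_0$. Take $q$ large enough for both (4.1) and Theorem 3.2 with $M=K$, and set
$$p:=2q\vee(d+3),\qquad \alpha:=\frac{\nu\wedge\theta}{2p},\qquad g:=|\partial_tu|+|D^2u|,\qquad \mathcal G(t):=\Big(\int g(t,x)^p\varpi(x)\,dx\Big)^{1/p}.$$
By Theorem 3.2 and Jensen's inequality, for Borel $h\ge0$ and $t\in(0,T]$,
$$\mathbb E\,h(X_t)^2\le Ct^{-d/p}\Big(\int h^p\varpi\,dx\Big)^{2/p}. \tag{5.1}$$

**Lemma 5.1.** *We have*
$$\mathbb E|Z_t|^2\le C(T-t)^{\alpha-1}\quad\text{for all }t<T,\qquad \int_0^T(T-t)^{p(1-\alpha/2)-1}\,\mathcal G(t)^p\,dt\le C.$$

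**Proof.** Let $\tau:=T-t$ and $r:=\frac12\sqrt\tau$, and put $\Omega(t,x):=\operatorname{osc}_{Q_r(t,x)}u+r^\theta$. For $(s,x')\in Q_r(t,x)$, the density of $N(x',K(T-s)I_d)$ is at most $C$ times that of $N(x,2K\tau I_d)$. Use (4.1) with $y=\Phi(x)$. Since $\Phi$ and $\Omega$ are bounded and $p\ge q$, we find
$$\Omega(t,x)^p\le C\int|\Phi(x+\sqrt{2\tau}\,w)-\Phi(x)|\,\gamma(dw)+C\tau^{\theta/2}.$$
By (A$_{\rm reg}$), $\int\Omega(t,x)^p\varpi(x)\,dx\le C\tau^{p\alpha}$.

Raise (4.2) to the power $p$ and integrate against $\varpi(x)\,dx$. The values of $\varpi$ on any ball of radius $\sqrt T$ are comparable, so
$$\int|Du(t,x)|^p\varpi(x)\,dx\le C\tau^{p\alpha-p/2},\qquad \frac1\tau\int_t^{t+\tau/16}\mathcal G(s)^p\,ds\le C\tau^{p\alpha-p}.$$
The first bound and (5.1) give the estimate on $Z_t$ for $t\ge T/2$. For $t\le T/2$ it follows from (4.5). By the second bound, the interval $[t,t+\tau/16]$ contributes at most $C\tau^{p\alpha/2}$ to the integral in the statement. Summing over $\tau=(15/16)^kT$ completes the proof. ∎

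**Theorem 5.2.** *Let $0<\beta<\alpha$. There is a constant $C$ such that, for all $N\ge1$,*
$$\max_{0\le i<N}\mathbb E\sup_{t_i\le t\le t_{i+1}}|Y_t-Y_{t_i}|^2+\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\mathbb E|Z_t-Z_{t_i}|^2\,dt\le\frac CN .$$

**Proof.** Write $J_i:=[t_i,t_{i+1}]$ and $\tau_i:=T-t_i$. The grid satisfies
$$\Delta_i\le CN^{-1}\tau_i^{1-\beta},\qquad \tau_{i+1}\ge2^{-1/\beta}\tau_i\ \ (i\le N-2),\qquad t_{i+1}\le2t_i\ \ (i\ge1). \tag{5.2}$$

**Step 1. The process $Y$ and the end intervals.** Since $Y$ is bounded, we may use $(1\wedge x)^2\le x$ on its drift, as in Theorem 3.2. Lemma 5.1 and $\alpha\le\theta$ then give
$$\mathbb E\sup_{J_i}|Y_t-Y_{t_i}|^2\le C\,\mathbb E\int_{J_i}(\ell^2+|Z|^2)\,dt\le C\Delta_i\tau_i^{\alpha-1}\le CN^{-1}. \tag{5.3}$$
In the sum for $Z$, the last interval contributes at most $C\Delta_{N-1}^\alpha\le CN^{-1}$, by Lemma 5.1. For $N\ge2$, the first interval contributes at most $C\Delta_0\le CN^{-1}$, by (4.5).

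From now on $1\le i\le N-2$ and $t\in J_i$. With $\sigma_t:=\sigma(t,X_t,Y_t)$,
$$Z_t-Z_{t_i}=Du(t_i,X_{t_i})(\sigma_t-\sigma_{t_i})+\big(Du(t,X_t)-Du(t_i,X_{t_i})\big)\sigma_t. \tag{5.4}$$
The Burkholder–Davis–Gundy inequality, together with (R1) applied to $|b|^2$, gives
$$\mathbb E_{t_i}|X_t-X_{t_i}|^6\le C\Delta_i^3. \tag{5.5}$$

**Step 2. The first term of (5.4).** By (4.5), (5.3), (5.5) and (A$_{\rm reg}$), its mean square is at most $C\Delta_i\tau_i^{\alpha-2}$. Its total contribution is therefore at most
$$C\sum_i\Delta_i^2\tau_i^{\alpha-2}\le\frac CN\int_0^T(T-t)^{\alpha-\beta-1}\,dt\le\frac CN .$$

**Step 3. The second term of (5.4).** Let $r:=\sqrt{\Delta_i}$, and define
$$m_i(x)^p:=\frac1{\Delta_i}\int_{J_i}\!\int g(s,x+rw)^p\,\varpi(w)^2\,dw\,ds,\qquad \mathcal G_i^p:=\frac1{\Delta_i}\int_{J_i}\mathcal G(s)^p\,ds .$$
Since $\varpi(x)\varpi(w)\le C\varpi(x+rw)$, we have $\int m_i^p\varpi\,dx\le C\mathcal G_i^p$.

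As $p>d+2$, the parabolic Morrey inequality applies on $J_i\times B$ for every ball $B$ of radius $r$. It bounds the oscillation of $Du$ there by $Cr$ times the $L_p$ average of $g$. Join $x$ to $x'$ by a chain of at most $C(1+|x'-x|/r)$ overlapping balls centred on the segment between them. On each of them, the $L_p$ average is at most $C(1+|x'-x|/r)^2m_i(x)$. Hence
$$|Du(t,x')-Du(t_i,x)|\le Cr\,(1+|x'-x|/r)^3\,m_i(x).$$
By (5.5) and (5.1), the mean square of the second term is at most $C\Delta_i\,t_i^{-d/p}\mathcal G_i^2$.

By (5.2) and Hölder's inequality, its total contribution is at most
$$\frac CN\sum_i\frac{\Delta_i}{\tau_i}\big(\tau_i^{\alpha-\beta}t_i^{-d/p}\big)\big(\tau_i^{1-\alpha/2}\mathcal G_i\big)^2\le\frac CN\,\mathcal I_1^{\,1-2/p}\,\mathcal I_2^{\,2/p},$$
where
$$\mathcal I_1:=\int_0^T(T-t)^{\frac{(\alpha-\beta)p}{p-2}-1}\,t^{-\frac d{p-2}}\,dt,\qquad \mathcal I_2:=\int_0^T(T-t)^{p(1-\alpha/2)-1}\mathcal G(t)^p\,dt .$$
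The first integral is finite because $\beta<\alpha$ and $p>d+2$. The second is finite by Lemma 5.1. ∎

## 6 Sharpness

In this section $T=1$, $d=2$, $m=3$ and $b=f=0$. The volatility has the form
$$\sigma=\begin{pmatrix}1&0\\ \rho&\sqrt{1-\rho^2}\end{pmatrix},\qquad |\rho|\le\tfrac12, \tag{6.1}$$
so that $\frac12I_2\le a\le\frac32I_2$. In any solution, $Y$ is a bounded martingale. By Lévy's theorem, $X^1$ and $X^2$ are Brownian motions of the underlying filtration, and only their correlation $\rho$ depends on $Y$.

For $i=1,2$ we let $\Phi^i$ depend on $x^i$ alone. Then $Y^i_t$ is a known function of $(t,X^i_t)$, whatever the correlation. The examples extend to higher dimensions by adding inactive coordinates, and to other horizons by scaling.

### 6.1 Failure of uniqueness

**Proposition 6.1.** *Let $\Phi(x):=(\mathbf 1_{x^1>0},\ \mathbf 1_{x^2>0},\ \mathbf 1_{x^1>0,\,x^2>0})$. There is a regular function $\rho=\rho(y)$ such that, for every $x_0$, the system (1.1) has two strong solutions with different values of $Y_0$.*

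**Proof.** Let $\mathsf N$ be the standard normal distribution function, and put $n_i(t,x):=\mathsf N(x^i/\sqrt{1-t})$. Fix a smooth function $\chi\not\equiv0$ with values in $[0,\frac12]$ and compact support in $(0,1)^2$.

Let $X$ be the strong solution of the SDE with correlation $\bar\rho(t,x):=\chi(n_1(t,x),n_2(t,x))$. Its coefficients are bounded, and they are Lipschitz on $[0,T']$ for each $T'<1$. Set $Y_t:=\mathbb E_t\Phi(X_1)$, so that $Y^i_t=n_i(t,X_t)$ for $i=1,2$. The product formula, the Markov property and Brownian scaling give
$$Y^3_t-Y^1_tY^2_t=U\Big(\frac{X_t}{\sqrt{1-t}}\Big),\qquad U(\xi):=\mathbb E\int_0^1(\bar\rho\,\partial_1n_1\,\partial_2n_2)(s,X^\xi_s)\,ds,$$
where $X^\xi$ starts from $\xi$ at time $0$.

The integrand is continuous and non-negative, and it is positive on a non-empty open set. So $U>0$ by the support theorem, and $U$ is lower semicontinuous by Fatou's lemma. Let $\eta>0$ be its minimum on the compact set $\{\xi:(\mathsf N(\xi^1),\mathsf N(\xi^2))\in\operatorname{supp}\chi\}$. Take a smooth $h:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$, and define
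$$\rho(y):=\chi(y^1,y^2)\,h\big((y^3-y^1y^2)/\eta\big).$$
Then $\rho(Y_t)=\bar\rho(t,X_t)$. So $(X,Y)$ is a solution, with $Z$ given by martingale representation.

On the other hand, let $\tilde X:=x_0+W$ and $\tilde Y_t:=\mathbb E_t\Phi(\tilde X_1)$. By independence, $\tilde Y^3=\tilde Y^1\tilde Y^2$, and so $\rho(\tilde Y)=0$. This is a second solution, and $Y^3_0-\tilde Y^3_0=U(x_0)>0$. ∎

### 6.2 Failure of existence below Lipschitz continuity

**Theorem 6.2.** *Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing, with $\omega(0)=0$ and $\omega(r)/r$ unbounded. There are a continuous volatility $\sigma(t,y)$ of the form (6.1), with*
$$|\sigma(t,y)-\sigma(t,y')|\le\omega(|y-y'|),$$
*and a Borel function $\Phi:\mathbb R^2\to[-1,1]^3$, such that (1.1) with $x_0=0$ has no solution on any filtered probability space.*

The construction works as follows. The components $Y^1$ and $Y^2$ reveal successive binary digits of $X_1$, with amplitudes $\varepsilon_k$. The correlation responds with amplitudes $\delta_k\approx\omega(\varepsilon_k)$ and with the sign of $Y^3$. If $\sum\delta_k^2=\infty$, the final sign of $Y^3$ can be read off from $X_1$. We define $\Phi^3$ to be the opposite sign.

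**Proof. Step 1. The data.** By concavity, $\omega(r)/r\to\infty$ as $r\downarrow0$. Take a rapidly decreasing sequence of negative powers $r$ of $2$, and repeat each one $\lceil\omega(r)^{-2}\rceil$ times. This gives a non-increasing sequence $(\varepsilon_k)_{k\ge1}$ with
$$\sum_k\varepsilon_k^2\le\tfrac18,\qquad \sum_k\omega(\varepsilon_k)^2=\infty .$$
Put $\delta_k:=c_0\,\omega(\varepsilon_k)$, where $c_0>0$ is fixed below. Define
$$\mu_k:=16^k\varepsilon_k^{-2},\qquad \lambda_0:=2\pi,\qquad \lambda_k:=\mu_k\lambda_{k-1},\qquad s_k:=1-\frac1{\lambda_{k-1}\lambda_k}.$$
Then $\lambda_k^2(1-s_k)=\mu_k$ and $\lambda_k^2(1-s_{k+1})=1/\mu_{k+1}$. Hence the interval $I_k:=\{t:4\le\lambda_k^2(1-t)\le5\}$ is contained in $(s_k,s_{k+1})$.

Fix a continuous function $\chi\not\equiv0$ with values in $[0,1]$ and support in $[4,5]$. Set
$$\rho(t,y):=\sum_{k\ge1}\delta_k\,\chi\big(\lambda_k^2(1-t)\big)\,\sin\frac{2\pi y^1}{\varepsilon_k}\,\sin\frac{2\pi y^2}{\varepsilon_k}\,\sin\frac{\pi y^3}2 .$$
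At each time at most one term is non-zero, and $\delta_k\to0$. So $\rho$ is continuous. For $t\in I_k$, concavity of $\omega$ gives
$$|\rho(t,y)-\rho(t,y')|\le C\delta_k\big(1\wedge|y-y'|/\varepsilon_k\big)\le Cc_0\,\omega(|y-y'|).$$
For small $c_0$ we thus have $|\rho|\le\frac12$, and $\sigma$ has the required modulus.

Let $r_k$ be the right-continuous version of $\operatorname{sign}\sin(\lambda_kx)$ on $\mathbb R$. Define
$$S_0:=0,\qquad S_k:=S_{k-1}+\varepsilon_k\,r_k\,\mathbf 1_{\{|S_{k-1}|<1\}},\qquad \varphi:=\limsup_kS_k .$$
Each $S_k$ is $1$-periodic, takes values in $\varepsilon_k\mathbb Z\cap[-1,1]$, and is constant on the cells of the lattice $(\pi/\lambda_k)\mathbb Z$. The sequence is a martingale on $[0,1)$ under Lebesgue measure. It therefore converges almost everywhere, and $\int_0^1\varphi^2\le\frac18$. Consequently, the set $E:=\{|S_k|<1\text{ for all }k\}$ omits at most $\frac18$ of each period.

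Finally, put $\psi_k(x):=\cos(\lambda_kx^1)\cos(\lambda_kx^2)$ and
$$\Sigma_n:=\sum_{k\le n}\delta_k^2,\qquad \mathcal D_n(x):=\frac1{\Sigma_n}\sum_{k\le n}\delta_k\psi_k(x).$$
The terminal function is
$$\Phi^1(x):=\varphi(x^1),\qquad \Phi^2(x):=\varphi(x^2),\qquad \Phi^3(x):=\begin{cases}-1&\text{if }\limsup_n\mathcal D_n(x)>0,\\ +1&\text{otherwise.}\end{cases}$$

Suppose that a solution exists. The standard normal law modulo $1$ has density at most $2$. So the event $\mathcal E:=\{X^1_1\in E,\ X^2_1\in E\}$ has probability at least $\frac12$. We shall prove that
$$\liminf_n\ \Phi^3(X_1)\,\mathcal D_n(X_1)>0\qquad\text{a.s. on }\mathcal E. \tag{6.2}$$
By the definition of $\Phi^3$, no point of $\mathbb R^2$ has this property. So (6.2) is a contradiction.

**Step 2. What $Y^1$ and $Y^2$ reveal.** Let $P_t$ be the Brownian semigroup on $\mathbb R$, and put $q_k(t,\cdot):=P_{1-t}r_k$. Then
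$$q_k(t,x)=\frac4\pi\sum_{j\text{ odd}}\frac1j\,e^{-j^2\lambda_k^2(1-t)/2}\sin(j\lambda_kx).$$
Since $|\sin jx|\le j|\sin x|$, for $t\in I_k$ this equals $\sin(\lambda_kx)$ times a factor in $[0.1,0.2]$. Hence
$$\sin\big(2\pi q_k(t,x)\big)\sin(\lambda_kx)\ge0.4\,\sin^2(\lambda_kx),\qquad t\in I_k. \tag{6.3}$$

Fix $i\in\{1,2\}$. Let $S_k^*:=S_{k-1}(X^i_{s_k})$ and $B_k:=\{S_{k-1}(X^i_1)\ne S_k^*\}$. On $B_k$, the points $X^i_{s_k}$ and $X^i_1$ lie in different cells of length $\pi/\lambda_{k-1}$. So
$$\mathbb P(B_k)\le C\lambda_{k-1}\sqrt{1-s_k}=C\mu_k^{-1/2}=C\,4^{-k}\varepsilon_k .$$
The function $\varphi-S_k$ has mean zero on each cell of the lattice $(2\pi/\lambda_{k+1})\mathbb Z$. It therefore has a primitive bounded by $C/\lambda_{k+1}$. An integration by parts gives $|P_{1-t}(\varphi-S_k)|\le C/\mu_{k+1}$ for $t\in I_k$. Since $Y^i_t=\mathbb E_t\varphi(X^i_1)$, we obtain, for $t\in I_k$,
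$$\big|Y^i_t-S^*_k-\varepsilon_k\mathbf 1_{\{|S^*_k|<1\}}\,q_k(t,X^i_t)\big|\le3\,\mathbb P(B_k|\mathcal F_t)+C/\mu_{k+1}.$$

By Doob's inequality, $\mathbb P\big(\sup_t\mathbb P(B_k|\mathcal F_t)>2^{-k}\varepsilon_k\big)\le C2^{-k}$. By the Borel–Cantelli lemma, the right-hand side above is a.s. $o(\varepsilon_k)$, uniformly on $I_k$, and only finitely many $B_k$ occur. On $\mathcal E$ we thus have $|S^*_k|<1$ for large $k$. Since $S_k^*\in\varepsilon_k\mathbb Z$, it follows that
$$\sup_{t\in I_k}\Big|\sin\frac{2\pi Y^i_t}{\varepsilon_k}-\sin\big(2\pi q_k(t,X^i_t)\big)\Big|\to0\qquad\text{a.s. on }\mathcal E. \tag{6.4}$$

**Step 3. Reading off the sign.** Let $v_k(t,x):=e^{-\lambda_k^2(1-t)}\psi_k(x)$, which solves $\partial_tv_k+\frac12\Delta v_k=0$. Itô's formula on $[s_k,s_{k+1}]$ gives
$$\psi_k(X_1)=R_k+M_k+\int_{I_k}\rho(t,Y_t)\,\partial_1\partial_2v_k(t,X_t)\,dt, \tag{6.5}$$
where
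$$R_k:=v_k(s_k,X_{s_k})+v_k(1,X_1)-v_k(s_{k+1},X_{s_{k+1}}),\qquad M_k:=\int_{s_k}^{s_{k+1}}Dv_k(t,X_t)\,dX_t .$$
We have $\mathbb E|R_k|\le e^{-\mu_k}+C\mu_{k+1}^{-1/2}$, so $\sum_k|R_k|<\infty$ a.s. The $M_k$ are martingale differences with $\mathbb EM_k^2\le C$.

As $t\uparrow1$, $\sin(\pi Y^3_t/2)$ tends to $\Phi^3(X_1)$. By (6.4), the integral in (6.5) equals $\delta_k\big(\Phi^3(X_1)L_k+o(1)\big)$ a.s. on $\mathcal E$, where
$$L_k:=\int_{I_k}\chi\big(\lambda_k^2(1-t)\big)\,\lambda_k^2e^{-\lambda_k^2(1-t)}\prod_{i=1}^2\Big[\sin\big(2\pi q_k(t,X^i_t)\big)\sin(\lambda_kX^i_t)\Big]dt .$$
By (6.3), $0\le L_k\le1$.

Let $t\in I_k$. Given $\mathcal F_{s_k}$, each $\lambda_kX^i_t$ is Gaussian with variance at least $1$. So there is an absolute constant $c>0$ such that $\mathbb P(|\sin\lambda_kX^i_t|\le c\,|\,\mathcal F_{s_k})\le\frac14$ for $i=1,2$. A union bound and (6.3) give $\mathbb E_{s_k}L_k\ge c_1$, with $c_1>0$ independent of $k$.

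Now $\Sigma_n\to\infty$ and $\sum_k\delta_k^2/\Sigma_k^2<\infty$. The martingale convergence theorem and Kronecker's lemma give
$$\frac1{\Sigma_n}\sum_{k\le n}\delta_kM_k\to0,\qquad \frac1{\Sigma_n}\sum_{k\le n}\delta_k^2\,(L_k-\mathbb E_{s_k}L_k)\to0\qquad\text{a.s.}$$
Multiply (6.5) by $\delta_k\Phi^3(X_1)/\Sigma_n$ and sum over $k\le n$. We conclude that $\liminf_n\Phi^3(X_1)\mathcal D_n(X_1)\ge c_1$ a.s. on $\mathcal E$. This is (6.2). ∎
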